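\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\title[Forcing extenders]{Forcing extenders and the face numbers of Cohen--Macaulay flag complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The face numbers of a Cohen--Macaulay complex are always those of a shellable complex. We show that no such principle holds for flag complexes. Every flag complex $\Delta$ extends to a flag complex $\Gamma$ such that \emph{every} flag complex with the $f$-vector of $\Gamma$ has $\Delta$ as a link. If $\Delta$ is balanced and Cohen--Macaulay, then so is $\Gamma$. Consequently, some Cohen--Macaulay flag complex shares its $f$-vector with no partitionable flag complex. Moreover, the set of $f$-vectors of Cohen--Macaulay flag complexes depends on the field, and its homotopy version is undecidable.

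We prove a parallel theorem for flag $f$-vectors of graded posets. It implies that shellable spheres, PL spheres and Gorenstein* posets have different sets of $\mathbf{cd}$-indices, and that no algorithm recognizes the $\mathbf{cd}$-indices of PL spheres.
\end{abstract}

\maketitle

\section{Introduction}

A partitioning of a pure simplicial complex explains its $h$-vector: each entry counts intervals. Cohen--Macaulay complexes have non-negative $h$-vectors but need not be partitionable \cite{DGKM}. Doolittle, Goeckner and Lazar \cite{DGL} responded by extending an arbitrary pure complex to a larger one, so that its $h$-vector becomes a difference of two interval counts.

Numerically, however, the failure of partitionability has been invisible. Every Cohen--Macaulay complex has the $f$-vector of a shellable, hence partitionable, complex \cite[Chapter II]{Stanley}. The same holds within the class of balanced complexes \cite{BFS}. In both cases the possible $f$-vectors are explicitly known and do not depend on the field. Corresponding theorems have been sought for flag complexes \cite{CCV,CV,CN} and for posets and regular cell spheres \cite{MN,Stanley}. We show that they cannot hold, by means of a different kind of extension.

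\begin{definition}
Let $\Delta$ be a flag complex. A flag complex $\Gamma$ is a \emph{forcing extender} for $\Delta$ if every flag complex with the same $f$-vector as $\Gamma$ has a face whose link is isomorphic to $\Delta$.
\end{definition}

\begin{theorem}[Theorem~\ref{main}]
Every flag complex $\Delta$ has a forcing extender $\Gamma$. If $\Delta$ is balanced, then $\Gamma$ can be chosen to be balanced, and to be Cohen--Macaulay over a given field, homotopy Cohen--Macaulay, partitionable, shellable or vertex decomposable exactly when $\Delta$ is.
\end{theorem}

In the language of graphs, the numbers of cliques of each size can force any prescribed graph to occur as the common neighborhood of a clique. Since the five properties above pass to links, any difference between them for balanced flag complexes becomes a difference between sets of $f$-vectors.

\begin{theorem}[Corollaries~\ref{cor:part}, \ref{cor:field} and \ref{cor:undec}]\label{intro:cor}\leavevmode
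\begin{enumerate}
\item There is a flag complex, Cohen--Macaulay over every field, whose $f$-vector is not that of any partitionable flag complex.
\item Fields of different characteristics give different sets of $f$-vectors of Cohen--Macaulay flag complexes.
\item No algorithm decides whether a given vector is the $f$-vector of a homotopy Cohen--Macaulay flag complex.
\end{enumerate}
\end{theorem}

The known positive results compare flag complexes with complexes that need not be flag. Frohmader \cite{Frohmader} showed that a $(d-1)$-dimensional flag complex has the $f$-vector of a $d$-colorable complex. Caviglia, Constantinescu and Varbaro \cite{CCV} showed that the $h$-vector of a Cohen--Macaulay flag complex is the $f$-vector of a simplicial complex. Constantinescu and Varbaro \cite{CV} conjectured that it is also the $h$-vector of a balanced vertex decomposable \emph{flag} complex. By part (1), this is false when the two complexes are required to have the same dimension.

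We also construct forcing extenders for graded posets, with the flag $f$-vector in place of the $f$-vector (Theorem~\ref{posets}). For Gorenstein* posets the flag $f$-vector is encoded by the $\mathbf{cd}$-index. It is non-negative by a theorem of Karu \cite{Karu}, and its possible values in rank five were determined by Murai and Nevo \cite{MN}. We show that the $\mathbf{cd}$-index can detect torsion, fundamental groups and non-shellability. The closest earlier result we know of is due to Brinkmann and Ziegler \cite{BZ}, who found a flag vector of a $3$-sphere that belongs to no $4$-polytope. All of our extenders have large dimension, and our undecidability results treat the dimension as part of the input.

Section~\ref{sec:prelim} fixes terminology. Section~\ref{sec:constr} contains a rigidity statement for graphs close to Tur\'an graphs, together with the construction to which we apply it. The main theorem is proved in Section~\ref{sec:main}. Its consequences for partitionability and for the Cohen--Macaulay property are drawn in Sections~\ref{sec:part} and~\ref{sec:CM}. Section~\ref{sec:posets} treats posets, and Section~\ref{sec:questions} lists open problems.

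\section{Preliminaries}\label{sec:prelim}

All complexes, graphs and posets are finite; see \cite{Bjorner,Stanley} for background. We write $f_{k-1}(\Delta)$ for the number of faces of $\Delta$ with $k$ vertices, and $f(\Delta,t)=\sum_k f_{k-1}(\Delta)t^k$. In a given dimension, the $f$-vector and the $h$-vector determine each other. The \emph{link} of a face $F$ is
\[
\lk_\Delta(F)=\{G\in\Delta : G\cap F=\varnothing,\ G\cup F\in\Delta\},
\]
and $\Delta-v$ denotes the deletion of a vertex $v$.

A complex is \emph{flag} if its faces are the cliques of a graph, and we identify a graph with its complex of cliques. A $(d-1)$-dimensional complex is \emph{balanced} if it is pure and its graph has a proper coloring with $d$ colors. The barycentric subdivision of a pure complex is flag and balanced.

A pure complex is \emph{partitionable} if its face poset is a disjoint union of intervals $[R,G]$ in which each $G$ is a facet. It is \emph{Cohen--Macaulay} over a field $\Bbbk$ if every link has reduced $\Bbbk$-homology only in its top dimension. It is \emph{homotopy Cohen--Macaulay} if every $m$-dimensional link is $(m-1)$-connected. Here the complex itself counts as the link of $\varnothing$.

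We refer to these three properties, together with shellability and vertex decomposability of pure complexes, as the \emph{standard properties}. Vertex decomposability implies all the others. Each standard property obeys the following well-known rules.
\begin{itemize}
\item[(S1)] It passes to links.
\item[(S2)] It is preserved by joining with a simplex.
\item[(S3)] If it holds for $\Delta$ and for a subcomplex $\Sigma$ with $\dim\Sigma=\dim\Delta-1$, then it holds for $\Delta\cup(v*\Sigma)$, where $v$ is a new vertex.
\end{itemize}

In a properly colored graph, call a vertex \emph{universal} if it is adjacent to all vertices of all other colors. The next lemma is the whiskering construction of \cite{BVT,CN}.

\begin{lemma}\label{whisker}
If a graph is properly colored with $d$ colors and has a universal vertex of each color, then it is pure of dimension $d-1$ and vertex decomposable.
\end{lemma}

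\begin{proof}
Fix a universal vertex of each color. If there is no other vertex, the complex is a simplex. Otherwise let $v$ be another vertex. The deletion of $v$ satisfies the hypothesis with $d$ colors, and the link of $v$ satisfies it with $d-1$ colors. Now use induction and (S3).
\end{proof}

We need one result from extremal graph theory, F\"uredi's form of the Erd\H{o}s--Simonovits stability theorem.

\begin{theorem}[\cite{Furedi}]\label{furedi}
Let $G$ be a graph with no clique of size $r+1$. If $G$ has $e$ fewer edges than the $r$-partite Tur\'an graph on the same number of vertices, then $G$ can be made $r$-partite by deleting at most $e$ edges.
\end{theorem}

\section{Intermediate Constructions}\label{sec:constr}

Our extenders consist of a fixed graph attached to a very large complete multipartite graph. The number of parts that a vertex avoids will serve as a label that can be read from the $f$-vector.

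\begin{definition}
Let $r\ge2$. An \emph{$r$-pattern} is a graph $H$ with a nonempty set $B_x\subseteq[r]$ assigned to each vertex $x$. The \emph{weight} of a clique $K$ is $\bigl|\bigcup_{x\in K}B_x\bigr|$. We write $c_{k,b}(H)$ for the number of cliques of size $k$ and weight $b$.

The graph $H[n]$ consists of $H$ and a complete $r$-partite graph with parts $V_1,\dots,V_r$ of size $n$. A vertex $x$ of $H$ is adjacent to all of $V_i$ if $i\notin B_x$, and to none of $V_i$ if $i\in B_x$.
\end{definition}

Sorting cliques by their intersection with $H$ gives
\begin{equation}\label{eq:f}
f(H[n],t)=\sum_{k,b}c_{k,b}(H)\,t^k(1+nt)^{r-b}.
\end{equation}
We write $H^{+m}$ for the graph $H[m]$, regarded as a pattern with $B_x=\{i\}$ for $x\in V_i$. Thus $H^{+m}[n-m]=H[n]$.

\begin{definition}
An $r$-pattern $H$ is \emph{separated} if the graphs $H[n]$ have no clique of size $r+1$, and the set $\Lambda=\{1\}\cup\{|B_x|:x\in H\}$ contains no two consecutive integers.
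\end{definition}

\begin{example}
Let $r=2$ and let $H$ be a single vertex of weight $2$, so that $H$ is not separated. Then $H[n]$ is $K_{n,n}$ plus an isolated vertex. It has the same $f$-vector as $K_{n,n+1}$ with any $n$ edges removed. The next proposition says that separated patterns allow no such freedom.
\end{example}

\begin{proposition}\label{rigid}
Let $H$ be a separated $r$-pattern. There is an $m\ge0$ such that the following holds for all sufficiently large $n$. Every graph $G$ with the same $f$-vector as $H[n]$ is isomorphic to $H'[n-m]$, for some $r$-pattern $H'$ with
\[
c_{k,b}(H')=c_{k,b}(H^{+m})\qquad\text{for all }k\text{ and }b.
\]
\end{proposition}

\begin{proof}
Fix $\varepsilon$ with $0<\varepsilon<1/(2r)$; it will be taken small in terms of $r$ alone. The constants in $O(\cdot)$ depend only on $H$, and for polynomials the notation applies to each coefficient.

\smallskip
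\emph{Step 1: the parts.} The graph $G$ has $\nu=rn+O(1)$ vertices, at least $\binom r2n^2$ edges, and no clique of size $r+1$. By Theorem~\ref{furedi}, its vertices can be partitioned into sets $W_1,\dots,W_r$ that contain $O(n)$ edges in total. Call two non-adjacent vertices in different parts a \emph{missing pair}. From
\[
\sum_{i<j}|W_i||W_j|=\binom r2\frac{\nu^2}{r^2}-\frac12\sum_i\Bigl(|W_i|-\frac\nu r\Bigr)^2
\]
we see that $|W_i|=n+O(\sqrt n)$ and that there are $O(n)$ missing pairs.

Let $X$ be the set of vertices lying in more than $\varepsilon n$ missing pairs, so $|X|=O(1)$. Put $V_i=W_i\setminus X$. Each $V_i$ is independent, because an edge inside $V_i$ could be extended greedily through the other parts to a clique of size $r+1$. Write $|V_i|=n+\delta_i$, let $\mu$ be the number of missing pairs disjoint from $X$, and set
\[
E=\mu+\frac12\sum_i\delta_i^2.
\]
Then $\sum_i\delta_i=O(1)$ and $E=O(n)$.

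\smallskip
\emph{Step 2: an expansion.} Let $s$ be a variable and $w=1-s$. For a graph $J$ with no clique of size $r+1$, define
\[
\Phi(J)=\sum_{k=0}^r f_{k-1}(J)\,n^{-k}s^kw^{r-k}.
\]
Cliques with at least two vertices in $H$ contribute $O(n^{-2})$ to $\Phi(H[n])$, so
\begin{equation}\label{eq:H}
\Phi(H[n])=1+\frac sn\sum_{x\in H}w^{|B_x|-1}+O(n^{-2}).
\end{equation}

We compute $\Phi(G)$ to the same precision. The complete multipartite graph on $V_1,\dots,V_r$ has
\[
\Phi=\prod_i\Bigl(1+\frac{\delta_is}n\Bigr)=1+\frac sn\sum_i\delta_i-\frac{s^2}{2n^2}\sum_i\delta_i^2+O(n^{-2}+En^{-5/2}).
\]
To pass to $G-X$ we discard those of its $k$-cliques that contain a missing pair. One missing pair lies in $\binom{r-2}{k-2}n^{k-2}(1+O(n^{-1/2}))$ of them. There are at most $2\varepsilon n\mu$ ways to choose two missing pairs with a common vertex, and $O(n\mu)$ ways to choose two disjoint ones. By the Bonferroni inequalities, for large $n$ the number discarded differs from $\mu\binom{r-2}{k-2}n^{k-2}$ by at most $C_0\varepsilon\mu n^{k-2}$, where $C_0$ depends only on $r$. Hence
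\begin{equation}\label{eq:G0}
\Phi(G-X)=1+\frac sn\sum_i\delta_i-\frac{Es^2}{n^2}+\frac{R}{n^2},
\end{equation}
where the coefficients of $R$ have absolute value at most $C_1\varepsilon E+O(1)$, and $C_1$ depends only on $r$.

For $x\in X$, let $a_{x,i}\in[0,1]$ be the proportion of $V_i$ adjacent to $x$. Define numbers $p_x(b)\ge0$ by
\[
\sum_{b=0}^rp_x(b)w^b=\prod_i(w+a_{x,i}s)=\prod_i\bigl(a_{x,i}+(1-a_{x,i})w\bigr).
\]
The number of $j$-cliques of $G-X$ adjacent to $x$ is
\[
n^je_j(a_{x,1},\dots,a_{x,r})+O\bigl((1+\sqrt E)n^{j-1}\bigr),
\]
where $e_j$ is the elementary symmetric polynomial. For $j=r$ this number is zero, so $p_x(0)=O((1+\sqrt E)/n)$. It follows that the cliques meeting $X$ exactly in $x$ contribute
\begin{equation}\label{eq:x}
\frac sn\sum_{b\ge1}p_x(b)w^{b-1}+O\bigl((1+\sqrt E)n^{-2}\bigr)
\end{equation}
to $\Phi(G)$. Cliques with at least two vertices in $X$ contribute $O(n^{-2})$.

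\smallskip
\emph{Step 3: positivity.} Substitute \eqref{eq:H}, \eqref{eq:G0} and \eqref{eq:x} into $\Phi(G)=\Phi(H[n])$. Subtract $1$, multiply by $n^2/s$, and compare coefficients of $w^{b-1}$. Since $-Es=-E+Ew$, we obtain for every $b\ge2$
\begin{equation}\label{eq:key}
\Bigl|\,n\sum_{x\in X}p_x(b)+E\cdot\mathbf 1_{b=2}-n\,c_{1,b}(H)\Bigr|\le C_2\varepsilon E+O(1+\sqrt E),
\end{equation}
where $C_2$ depends only on $r$. We choose $\varepsilon$ so that $C_2\varepsilon\le1/2$.

As $H$ is separated, $c_{1,2}(H)=0$. The case $b=2$ of \eqref{eq:key} therefore gives $E\le E/2+O(1+\sqrt E)$, and so $E=O(1)$. It now follows that $p_x(b)=O(1/n)$ for all $x\in X$ and all $b\notin\Lambda$, including $b=0$.

Observe that $p_x$ is the distribution of a sum of $r$ independent Bernoulli variables. Fix $i$, and let $b$ be a most likely value for the sum of all but the $i$th variable. Then $p_x(b)\ge a_{x,i}/r$ and $p_x(b+1)\ge(1-a_{x,i})/r$. One of $b$ and $b+1$ lies outside $\Lambda$. Hence $x$ has either $O(1)$ neighbors or $O(1)$ non-neighbors in $V_i$; call these vertices \emph{exceptions}. Let $B_x$ be the set of indices $i$ of the first kind. It is nonempty because $p_x(0)=O(1/n)$.

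\smallskip
\emph{Step 4: the pattern.} Add to $X$ all exceptions and all vertices of the $\mu=O(1)$ missing pairs. Then add further vertices until exactly $n-m$ remain in each part, where $m$ is a large enough constant depending only on $H$. Give each vertex taken from $V_i$ the set $\{i\}$. The result is a pattern $H'$ with $rm+|H|$ vertices such that $G=H'[n-m]$.

There are finitely many patterns $H'$ of this size. For each of them, the difference $f(H'[n-m],t)-f(H^{+m}[n-m],t)$ is a polynomial in $n$ and $t$. If it vanishes at a sufficiently large $n$, then it vanishes identically. The polynomials $t$ and $1+(n-m)t$ are algebraically independent, so \eqref{eq:f} gives $c_{k,b}(H')=c_{k,b}(H^{+m})$.
\end{proof}

We now attach a pattern $H_\Delta$ to a flag complex $\Delta$. Let $v_1,\dots,v_q$ be the vertices of $\Delta$, with $q\ge1$, and fix a proper coloring $\kappa$ of $\Delta$ by $[d]$, with $d\le q$. If $\Delta$ is balanced we take $d=\dim\Delta+1$. Define $r$ by a partition
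\[
[r]=Y_0\sqcup Y_1\sqcup\dots\sqcup Y_{2q},\qquad |Y_j|=8^{q+1+j},\qquad [d]\subseteq Y_0.
\]
The pattern $H_\Delta$ has the following vertices, each with a color in $[r]$.
\begin{itemize}
\item The vertices $v_1,\dots,v_q$, colored by $\kappa$. The set $B_{v_i}$ consists of $\kappa(v_i)$, of $8^i$ elements of $Y_{2i-1}$, and of $8^i$ elements of $Y_{2i}$. So $v_i$ has weight $\beta_i=2\cdot8^i+1$.
\item Vertices $y_0,\dots,y_{2q}$ with $B_{y_j}=Y_j$. The color of $y_j$ is any element of $Y_j\setminus[d]$.
\item A vertex $s_c$ for each $c\in[r]\setminus[d]$, and vertices $s_{c,0},\dots,s_{c,2q}$ for each $c\in[d]$. These have color $c$ and set $\{c\}$.
\end{itemize}
Two vertices of $H_\Delta$ are adjacent exactly when their colors differ, with two exceptions. First, $v_i$ and $v_l$ are adjacent only if they are adjacent in $\Delta$. Second, $s_{c,j}$ is not adjacent to $y_j$.

The color of each vertex $x$ belongs to $B_x$. Giving $V_i$ the color $i$ therefore colors $H_\Delta[n]$ properly with $r$ colors, and $H_\Delta$ is separated. The set $F=\{y_0,\dots,y_{2q}\}$ is a clique of weight $r$. Its common neighbors in $H_\Delta[n]$ are the $v_i$ and those $s_c$ whose color does not occur in $F$. Thus
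\begin{equation}\label{eq:link}
\lk_{H_\Delta[n]}(F)=\Delta*\sigma,
\end{equation}
where $\sigma$ is a simplex with $r-d-(2q+1)$ vertices.

\begin{proposition}\label{transfer}
If $\Delta$ is balanced, then $H_\Delta[n]$ is balanced, and it has a given standard property if and only if $\Delta$ does.
\end{proposition}

\begin{proof}
One direction follows from \eqref{eq:link} and (S1). For the other, let $\Gamma_j$ be the link of $\{y_0,\dots,y_{j-1}\}$ in $\Gamma_0=H_\Delta[n]$. It uses $r-j$ colors. For $j\le2q$, the graph $\Gamma_j-y_j$ has a universal vertex of each of these colors: take $s_{c,j}$ if $c\in[d]$, and $s_c$ otherwise. By Lemma~\ref{whisker} it is pure of dimension $r-j-1$ and vertex decomposable. Now
\[
\Gamma_j=(\Gamma_j-y_j)\cup(y_j*\Gamma_{j+1}),\qquad \Gamma_{2q+1}=\Delta*\sigma.
\]
By descending induction, using (S2) and (S3), $\Gamma_j$ is pure of dimension $r-j-1$ and has every standard property that $\Delta$ has.
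\end{proof}

\section{Main Theorem}\label{sec:main}

It remains to recover $\Delta$ from the numbers $c_{k,b}$.

\begin{theorem}\label{main}
Let $\Delta$ be a flag complex with at least one vertex. For all sufficiently large $n$, the complex $\Gamma=H_\Delta[n]$ is a forcing extender for $\Delta$. If $\Delta$ is balanced, then $\Gamma$ is balanced and has exactly the same standard properties as $\Delta$.
\end{theorem}

\begin{proof}
The last sentence is Proposition~\ref{transfer}. Let $G$ be a flag complex with the $f$-vector of $\Gamma$. By Proposition~\ref{rigid} we have $G=H'[n-m]$, where $H'$ has the same numbers $c_{k,b}$ as $H=H_\Delta^{+m}$.

\smallskip
\emph{Vertices.} Call the vertices $v_1,\dots,v_q,y_0,\dots,y_{2q}$ \emph{heavy}. In this order, each has at least twice the weight of the one before, and the first has weight $17$. All other vertices of $H$ have weight $1$. Comparing the numbers $c_{1,b}$, we see that $H'$ has exactly one vertex $x'$ of the same weight as each heavy vertex $x$, and that its remaining vertices have weight $1$. We call the vertices $x'$ heavy as well, and put $Y'_j=B_{y'_j}$.

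\smallskip
\emph{Edges.} In either pattern, an edge with no heavy endpoint has weight at most $2$. Any other edge has a heavier endpoint $z$, and its weight $b$ satisfies $|B_z|\le b<2|B_z|$. So $b$ determines $z$ and the \emph{excess} $b-|B_z|$. If the excess is at least $2$, then both endpoints are heavy. Comparing the numbers $c_{2,b}$, we find that the edges with heavier endpoint $z$ in $H$ and those with heavier endpoint $z'$ in $H'$ have the same multiset of excesses.

First let $z=y_j$. In $H$, every heavy vertex $x$ preceding $y_j$ is adjacent to $y_j$, with excess $e(x)=|B_x\setminus Y_j|$. This number is at least $2$. It also exceeds the weight of every heavy vertex preceding $x$, since $e(y_l)=|Y_l|$ and $e(v_i)\ge8^i+1$. Counting the excesses that are at least $2$ shows that $y'_j$ is adjacent to all heavy vertices preceding it. The excess $e(x)$ can only come from $x'$ or a later vertex, so by descending induction it comes from $x'$. Therefore
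\[
|B_{x'}\cap Y'_j|=|B_x\cap Y_j|\qquad\text{for every heavy vertex $x$ preceding $y_j$.}
\]
It follows that the sets $Y'_j$ partition $[r]$, that $F'=\{y'_0,\dots,y'_{2q}\}$ is a clique, and that every $v'_i$ lies in the link of $F'$. Moreover, $B_{v'_i}$ has one element in $Y'_0$ and all the others in $Y'_{2i-1}\cup Y'_{2i}$. Hence $|B_{v'_i}\cap B_{v'_l}|\le1$ for $i\ne l$.

Now let $z=v_l$ and $i<l$. An edge $v_iv_l$ has excess $\beta_i$, and an edge $v'_iv'_l$ has excess $\beta_i$ or $\beta_i-1$. In both cases the excess determines $i$. So $v'_i$ and $v'_l$ are adjacent exactly when $v_i$ and $v_l$ are, and the vertices $v'_i$ induce a copy of $\Delta$.

\smallskip
\emph{The link.} In either pattern, a clique of weight $r$ with at most $2q+3$ vertices contains $F$ or $F'$, respectively. Indeed, if the clique omits $y_j$ or $y_j'$, it covers at most $\sum_i\beta_i+2q+3<8^{q+1}$ elements of the corresponding block. So the links of $F$ in $H$ and of $F'$ in $H'$ both have $c_{2q+2,r}$ vertices and $c_{2q+3,r}$ edges. In particular, they have equally many non-adjacent pairs of vertices.

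By \eqref{eq:link}, this is the number of non-adjacent pairs in $\Delta$. The copy of $\Delta$ on the $v'_i$ accounts for all of them, so the link of $F'$ in $H'$ is $\Delta*\sigma'$ for a simplex $\sigma'$. As $F'$ has weight $r$, its link in $G$ is the same. Hence $\lk_G(F'\cup\sigma')\cong\Delta$.
\end{proof}

A suitable $n$ can be computed from $\Delta$ by trying $n=1,2,\dots$ in turn, because each trial involves only finitely many graphs.

\section{Partitionability}\label{sec:part}

The first non-partitionable Cohen--Macaulay complex was found by Duval, Goeckner, Klivans and Martin \cite{DGKM}, and a balanced one by Juhnke-Kubitzke and Venturello \cite{JV}. To apply Theorem~\ref{main} we need one that is also flag, so we include a construction. The idea of gluing many copies along an induced subcomplex comes from \cite{DGKM}. For another encoding of constraints by partitionings, see \cite{Woodroofe}.

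\begin{proposition}\label{nonpart}
There is a balanced, flag, homotopy Cohen--Macaulay complex of dimension $3$ that is not partitionable.
\end{proposition}

\begin{proof}
\emph{Construction.} Let $O_1$ and $O_2$ be sets of $k=40$ vertices, of colors $1$ and $2$, and let $O=O_1\cup O_2$. For each pair $(a,b)\in O_1\times O_2$, join $a$ to $b$ and take a new path $\pi_{ab}=p_0p_1p_2p_3$, colored alternately $3$ and $4$. We call $p_1p_2$ its \emph{middle edge}, and we say that $p_1$ is \emph{critical} for $a$ and $p_2$ is \emph{critical} for $b$.

For each $o\in O$, form a path $L_o$ that runs through the $k$ paths $\pi$ belonging to $o$, in a fixed order. Use one new vertex at each end, and one or two new vertices between consecutive paths, so that the colors alternate. The direction in which each $\pi$ is traversed will be chosen at the end. Join $o$ to all vertices of $L_o$. For every interior vertex $x$ of $L_o$ that is not critical for $o$, add a vertex $m_{o,x}$ adjacent to $o$, to $x$, and to the two neighbors of $x$ on $L_o$. Give it the color in $\{1,2\}$ that $o$ does not have. Finally, add one vertex of each of the four colors, adjacent to all vertices outside $O$ of the other colors.

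Call the resulting flag complex $Q$, and let $A$ be the subcomplex induced on the vertices outside $O$. Let $\Delta$ be obtained by gluing copies of $Q$ along $A$, using more copies than $A$ has faces. Then $\Delta$ is flag and properly $4$-colored.

\smallskip
\emph{The Cohen--Macaulay property.} By Lemma~\ref{whisker}, $A$ is pure of dimension $3$ and homotopy Cohen--Macaulay. For $o\in O$, the link of $o$ is the path $L_o$ with cones attached along subpaths, so it is contractible. Every edge of $L_o$ lies in one of these subpaths, and every interior vertex is interior to one of them. So the link is pure of dimension $2$ with connected vertex links, and it is homotopy Cohen--Macaulay. The subcomplex $D_o=\lk(o)\cap A$ is contractible too. In $D_o$, every edge of $L_o$ has a nonempty link, and every non-critical vertex of $L_o$ has a connected link.

In particular $\Delta$ is pure, and it remains to show that $\lk_\Delta(F)$ is $(2-|F|)$-connected for $F\in A$. Build this link from $\lk_A(F)$ by adding the vertices from the copies of $O$ one at a time. Each step attaches a cone, and it suffices that its base is $(1-|F|)$-connected. If $F=\varnothing$, add $O_1$ before $O_2$; then all bases are contractible. If $F\neq\varnothing$, then in each copy either at most one vertex $o$ is added, with base $\lk(F\cup o)$, or $F$ is a face of some $\pi_{ab}$ and exactly $a$ and $b$ are added. In the last case start with a vertex $o\in\{a,b\}$ for which $F$ is not the critical vertex. Its base is $\lk_{D_o}(F)$, and the base for the other vertex $o'$ is $\lk(F\cup o')$. All these bases have the required connectivity.

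\smallskip
\emph{Non-partitionability.} Suppose that $\Delta$ has a partitioning. There are more copies of $Q$ than intervals meeting $A$. So for some copy, $Q\setminus A$ is a union of intervals of the partitioning, and each of their bottom elements meets $O$.

Fix $o\in O$ in this copy. An interval containing a face $o\cup\tau$ with $\tau\in L_o$ has bottom $o\cup\rho$ for some $\rho\in L_o$, and its top contains exactly one edge $e$ of $L_o$. The resulting intervals $[\rho,e]$ partition $L_o$. Exactly one edge has $\rho=\varnothing$; call it the \emph{root} of $o$. Working inward from the two ends of the path, we see that for every other edge, $\rho$ is the endpoint farther from the root.

Say that $o\in\{a,b\}$ \emph{claims} the pair $(a,b)$ if its root is not the middle edge of $\pi_{ab}$ and lies on the same side of that edge as the vertex critical for $o$. Suppose that $a$ claims $(a,b)$. The interval containing $\{a,p_1,p_2\}$ then has bottom $\{a,p_2\}$. The fourth vertex of its top is $b$ or $m=m_{a,p_2}$. It cannot be $m$: the face $\{a,m,p_1\}$ lies in no facet other than $\{a,m,p_1,p_2\}$, so it would be left uncovered. Thus the interval with top $\{a,b,p_1,p_2\}$ has bottom $\{a,p_2\}$. By symmetry, if $b$ claims $(a,b)$, then this interval has bottom $\{b,p_1\}$. Therefore no pair is claimed twice.

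Now choose the $2k^2$ directions independently and uniformly at random. The root of $o$ has $2k+1$ possible positions relative to the $k$ middle edges on $L_o$. Fix such a position for every $o$. For at least $k^2-2k$ pairs, neither root is the middle edge. Each of these pairs is claimed twice with probability $1/4$, independently of the others. Since
\[
(2k+1)^{2k}(3/4)^{k^2-2k}<1\qquad\text{for }k=40,
\]
there is a choice of directions for which every choice of roots leaves some pair claimed twice. For that choice, $\Delta$ is not partitionable.
\end{proof}

\begin{corollary}\label{cor:part}
There is a balanced flag complex $\Gamma$, Cohen--Macaulay over every field, such that no flag complex with the $f$-vector of $\Gamma$ is partitionable. In particular, none is shellable or vertex decomposable.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{main} to the complex of Proposition~\ref{nonpart}, and use (S1).
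\end{proof}

\section{Cohen--Macaulay Flag Complexes}\label{sec:CM}

We next let $\Delta$ carry topology that the $f$-vector of its extender must remember.

\begin{corollary}\label{cor:field}
For every prime $p$ there is a vector that is the $f$-vector of a Cohen--Macaulay flag complex over $\Bbbk$ if and only if $\operatorname{char}\Bbbk\ne p$.
\end{corollary}

\begin{proof}
Let $\Delta$ be the barycentric subdivision of a triangulated lens space $L(p,1)$. It is Cohen--Macaulay over $\Bbbk$ exactly when $\operatorname{char}\Bbbk\neq p$. Take the $f$-vector of the extender given by Theorem~\ref{main}.
\end{proof}

\begin{corollary}\label{cor:undec}
The set of $f$-vectors of homotopy Cohen--Macaulay flag complexes is undecidable.
\end{corollary}

\begin{proof}
From a finite presentation of a group one can compute a triangulated closed connected $4$-manifold with that fundamental group. Let $\Delta$ be the barycentric subdivision of its $2$-skeleton. This complex is pure and its vertex links are connected, so it is homotopy Cohen--Macaulay if and only if the group is trivial.

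Compute an extender $\Gamma$ as in Theorem~\ref{main}. If the group is trivial, then $\Gamma$ is homotopy Cohen--Macaulay. If it is not, then by (S1) no flag complex with the $f$-vector of $\Gamma$ is homotopy Cohen--Macaulay. Triviality of finitely presented groups is undecidable by the Adian--Rabin theorem \cite{Rabin}.
\end{proof}

Without the word ``flag'', the sets in both corollaries are given by Macaulay's inequalities on the $h$-vector.

\section{Poset Extenders and the $\mathbf{cd}$-index}\label{sec:posets}

In this section, a \emph{graded} poset $P$ has distinct minimum and maximum elements, and all its maximal chains have the same length. Let $\Delta(P)$ be the order complex of its proper part. The \emph{flag $f$-vector} records, for each set $S$ of ranks, the number $f_S(P)$ of chains with rank set $S$. The order complex of the proper part of any closed interval of positive length is a link in $\Delta(P)$.

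\begin{theorem}\label{posets}
For every graded poset $P$ one can compute a graded poset $P^\sharp$ such that
\begin{itemize}
\item $\Delta(P^\sharp)$ is obtained from $\Delta(P)$ by suspensions and edge subdivisions;
\item every graded poset with the flag $f$-vector of $P^\sharp$ has a closed interval isomorphic to $P$.
\end{itemize}
\end{theorem}

The construction uses three operations, all of which preserve gradedness.
\begin{enumerate}
\item Insert a two-element antichain directly above the minimum or directly below the maximum. This suspends the order complex.
\item Pass from $P$ to $P\times\{0,1\}$. To obtain the new order complex, suspend $\Delta(P)$, placed on the vertices $(y,0)$, with apexes $(\hat1,0)$ and $(\hat0,1)$. Then subdivide each edge $\{(\hat0,1),(y,0)\}$ by the vertex $(y,1)$, in order of decreasing rank of $y$.
\item \emph{Unzip} a cover relation $x<y$ of proper elements, as in \cite{MN,Reading}. That is, delete this one relation, and add elements $x'$ and $y'$ with $x<y'$, $x'<y'$ and $x'<y$. Both new elements lie above everything below $x$, and below everything above $y$. This subdivides the edge $xy$ twice.
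\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{posets}]
\emph{Ladders.} Let $M=4|P|$. Form $R_0$ from $P\times\{0,1\}^2$ by inserting $M$ antichains at the bottom and $M$ at the top. Identify $y\in P$ with $(y,1,0)$, so that $P$ is an interval $[\hat0,\hat1]$ in the proper part of $R_0$. Let $\rho$ be the rank function of $R_0$, and let $I=\rho(P)$.

For each $y\in P$, choose a saturated chain $y>u_1>u_2>\cdots$ in $R_0$ that ends in rank $1$, with $u_1=(y,0,0)$ if $y\ne\hat0$. No $u_i$ lies above an element of $P$. Put $a_0=y$. For $i=1,2,\dots$, unzip $u_i<a_{i-1}$, and let $a_i$ be the lower of the two new elements. The new elements form the \emph{lower ladder} of $y$. Exactly one of them has rank $\rho(y)$; call it $p_y$.

Once all lower ladders are built, build an \emph{upper ladder} for each $y\in P$ in the dual way, along a chain of $R_0$ starting with $y<(y,1,1)$ if $y\neq\hat1$. Write $z_i$ and $q_y$ for the elements dual to $a_i$ and $p_y$. Call the resulting poset $R$.

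No ladder element lies below any $u_i$, so the lower ladders do not interfere with one another, and dually for the upper ladders. This gives the following description for $i\ge1$.
\begin{itemize}
\item Above the element $a_i$ of $y$ lie $y$, the elements of higher rank in its lower ladder, the elements that were above $y$ in $R_0$, and the upper ladders of all $y'\ge y$.
\item Below the element $z_i$ of $y$ lie $y$, the elements of lower rank in its upper ladder, and the elements below $y$. No element of an upper ladder lies below an element of $P$.
\end{itemize}
Let $A_y$ be the set of elements with rank in $I$ that lie above $a_i$. This set is the same for all $a_i$ of rank below $I$. Define $Z_y$ dually. For $y,y'\in P$ we read off four facts.
\begin{enumerate}
\item[(a)] If $A_y\cap Z_{y'}\neq\varnothing$, then $y\le y'$.
\item[(b)] In rank $\rho(y)$, the set $A_y$ is $\{y,p_y,q_y\}$ and the set $Z_y$ is $\{y,q_y\}$.
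\item[(c)] If $y<y'$, then $A_y\cap Z_{y'}$ is $\{y,p_y\}$ in rank $\rho(y)$ and $\{y',q_{y'}\}$ in rank $\rho(y')$. Both of the former elements lie below both of the latter.
\item[(d)] In the ranks strictly between $\rho(\hat0)$ and $\rho(\hat1)$, the set $A_{\hat0}\cap Z_{\hat1}$ is the proper part of $P$.
\end{enumerate}

\smallskip
\emph{Amplification.} Divide the ranks $1,\dots,M$ into blocks of four consecutive ranks, one block for each $y\in P$. Let $e_1<e_2<e_3<e_4$ be the elements $a_i$ of $y$ in its block. Unzip $e_1<e_2$ a total of $N$ times, each time along the zigzag produced so far, and then do the same with $e_3<e_4$. Treat the top $M$ ranks dually. The result is $P^\sharp$. Below, the constants in $O(\cdot)$ depend only on $R$.

Define the \emph{trace} $\tr(x)$ of an element of rank below $I$ to be the set of elements above it with rank in $I$. Each of the ranks $\alpha=\rho(e_2)$ and $\beta=\rho(e_4)$ has $N+O(1)$ elements. The $N$ new elements in each have trace $A_y$, and all $N^2$ pairs of them are comparable.

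\smallskip
\emph{Forcing.} Let $Q$ be a graded poset with the flag $f$-vector of $P^\sharp$. It has $O(1)$ elements with rank in $I$. The flag $f$-vector determines the average size of a trace in a given rank, and in both ranks $\alpha$ and $\beta$ this average is $|A_y|+O(1/N)$. Summing over all pairs $(x,x')$ of ranks $(\alpha,\beta)$ in $Q$ gives
\[
\sum_{(x,x')}\bigl(|\tr(x)|-|\tr(x')|\bigr)=O(N).
\]
All but $O(N)$ of the pairs satisfy $x<x'$, and hence $\tr(x)\supseteq\tr(x')$. So all but $O(N)$ pairs have equal traces. It follows that all but $O(1)$ elements of rank $\beta$ have one and the same trace $A'_y$. Dually we obtain sets $Z'_y$. Within the ranks $I$, each $A'_y$ is closed upward and each $Z'_y$ is closed downward.

Let $\varnothing\ne S\subseteq I$, and let $\gamma$ be the rank used to define $Z'_{y'}$. Then
\[
f_{\{\beta\}\cup S\cup\{\gamma\}}(Q)=N^2\cdot\#\{\text{chains in $A'_y\cap Z'_{y'}$ with rank set $S$}\}+O(N),
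\]
and the same formula holds for $P^\sharp$ without the primes on $A$ and $Z$. So for large $N$, the sets $A'_y\cap Z'_{y'}$ and $A_y\cap Z_{y'}$ have equally many chains with each rank set. Omitting $\gamma$ or $\beta$ gives the same conclusion for $A'_y$ and $A_y$, and for $Z'_y$ and $Z_y$.

By (b) and (c), $A'_y$ has three elements of rank $\rho(y)$. Two of them lie in $Z'_y$, and two of them, forming a set $T_y$, lie in $Z'_{\hat1}$. Choose $y^*\in T_y\cap Z'_y$. If $y^*\le y'^*$, then $y'^*\in A'_y\cap Z'_{y'}$, so $y\le y'$ by (a).

Conversely, let $y<y'$. By (b) and (c), the set $A'_y\cap Z'_{y'}$ contains both elements of $Z'_{y'}$ of rank $\rho(y')$, and one of these is $y'^*$. By (c) again, its two elements of rank $\rho(y)$ lie below $y'^*$. They therefore belong to $Z'_{\hat1}$, so they form $T_y$, and $y^*<y'^*$.

Thus $y\mapsto y^*$ embeds $P$ in the interval $[\hat0^*,\hat1^*]$ of $Q$. This interval is contained in $A'_{\hat0}\cap Z'_{\hat1}$, so by (d) the embedding is onto. As before, a suitable $N$ can be found by trial.
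\end{proof}

A graded poset is \emph{Gorenstein*} over $\Bbbk$ if $\Delta(P)$ is a $\Bbbk$-homology sphere. We call $P$ a \emph{PL sphere}, or \emph{shellable}, if $\Delta(P)$ is. Posets that are PL spheres are the face posets of PL regular cell spheres. For Gorenstein* posets, the flag $f$-vector and the $\mathbf{cd}$-index determine each other.

\begin{corollary}\label{cor:cd}\leavevmode
\begin{enumerate}
\item For every prime $p$ there is a poset that is Gorenstein* in all characteristics other than $p$, and whose flag $f$-vector belongs to no poset that is Cohen--Macaulay in characteristic $p$.
\item There is a poset that is Gorenstein* over every field and whose flag $f$-vector belongs to no PL sphere.
\item There is a PL sphere whose flag $f$-vector belongs to no shellable poset.
\item The set of $\mathbf{cd}$-indices of PL spheres is undecidable.
\end{enumerate}
\end{corollary}

\begin{proof}
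Suspensions and subdivisions preserve homology spheres and PL spheres, and all the properties in the statement pass to links. We apply Theorem~\ref{posets} to the face lattice of a triangulated manifold. For (1) take $L(p,1)$, and for (2) take the Poincar\'e homology sphere.

For (3) we use Lickorish's theorem \cite{Lickorish}: for each $\ell$, a triangulated $3$-sphere is not shellable if it contains a knot with $\ell$ edges that is a sum of sufficiently many trefoils. Any knot can be realized with three edges in some triangulation, and it has six edges in the barycentric subdivision.

For (4), let $P$ be the face lattice of a closed PL $5$-manifold. The flag $f$-vector of $P^\sharp$ belongs to a PL sphere if and only if the manifold is a PL sphere. The latter is undecidable by Novikov's theorem \cite{VKF}.
\end{proof}

\section{Questions and Future Directions}\label{sec:questions}

The dimension of our extender is exponential in the number of vertices of $\Delta$, and we have made no attempt to reduce it.

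\begin{question}
What is the smallest dimension in which Cohen--Macaulay flag complexes and shellable flag complexes have different sets of $f$-vectors? Do Corollaries~\ref{cor:undec} and~\ref{cor:cd}(4) hold in some fixed dimension?
\end{question}

Proposition~\ref{rigid} relies on knowing the dimension. It therefore leaves open the form of the conjecture in \cite{CV} in which trailing zeros of the $h$-vector are ignored.

\begin{question}
Is the $h$-polynomial of every Cohen--Macaulay flag complex the $h$-polynomial of a shellable flag complex, possibly of larger dimension?
\end{question}

Finally, the extenders of Theorem~\ref{main} are never spheres, while Theorem~\ref{posets} uses the full flag $f$-vector. Joins of long cycles are the natural replacement for Tur\'an graphs in the following problem.

\begin{question}
Does the set of $f$-vectors of flag homology spheres depend on the field?
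\end{question}

\end{document}
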